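\documentclass{amsart}
\usepackage{amssymb}

\def\ZZ{\mathbb Z}
\def\cA{\mathcal A}
\def\eps{\varepsilon}
\def\lam{\lambda}
\def\gam{\gamma}
\def\kap{\kappa}
\newcommand{\val}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Extremal alphabets]{Extremal generalized golden ratios of finite alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11A63, Secondary: 11B83}
\keywords{Golden ratio, unique expansion, noninteger base, univoque sequence, extremal alphabet}

\begin{document}

\begin{abstract}
The generalized golden ratio of an alphabet is the base at which nontrivial unique expansions appear. For three-letter alphabets its values fill the interval $[2,2.3247\ldots]$. We study the corresponding interval for $J$-letter alphabets. For every $J\ge4$ its left endpoint is $2$, and its right endpoint is $J/\log 4$ up to an explicit bounded error. For $J=4$ and for all sufficiently large $J$ we determine the right endpoint exactly, and we show that it is attained by only one alphabet, up to affine maps.
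\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Expansions in noninteger bases go back to R\'enyi \cite{R}. Given an alphabet $\cA=\{a_1,\ldots,a_J\}$ of real numbers $a_1<\cdots<a_J$ and a base $q>1$, a sequence $(c_i)\in\cA^\infty$ is called \emph{univoque} if no other sequence in $\cA^\infty$ has the same sum $\sum_{i\ge1}c_iq^{-i}$. The \emph{trivial} sequences $a_1^\infty$ and $a_J^\infty$ are always univoque. Komornik, Lai and Pedicini \cite{KLP} showed that every alphabet has a \emph{critical base}, or \emph{generalized golden ratio}, $G_\cA$: there are nontrivial univoque sequences for $q>G_\cA$, and there are none for $q<G_\cA$. For two letters it is the golden ratio; see \cite{EJK}, \cite{DK}.

The main theorem of \cite{KLP} describes $G_\cA$ for $\cA=\{0,1,m\}$, $m\ge2$. It gives the bounds $2\le G_\cA\le1+\sqrt{m/(m-1)}$ and the cases of equality. The largest value is $1+x\approx2.3247$, where $x^3=x+1$, and it is attained only at $m=1+x$. For further work on ternary alphabets see \cite{BS}, \cite{KP}, \cite{S}.

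Less is known for more letters. Baker \cite{B} computed the critical base of $\{0,1,\ldots,J-1\}$, which is $J/2+O(1)$. Baker and Steiner \cite{BS} proved that $G_\cA$ depends continuously on the digits. The general estimate of \cite{KLP} yields $G_\cA\le J$. These results place
\[
\Gamma_J:=\sup\{G_\cA:\ \cA\text{ has $J$ letters}\}
\]
between about $J/2$ and $J$.

In this paper we extend the sharp bounds of \cite{KLP} to larger alphabets. For even $J\ge4$ let $q_J$ be the largest solution of
\begin{equation}\label{11}
\Bigl(\frac q{q-1}\Bigr)^{(J-4)/2}=\frac{(q-1)(2q^3+q^2-q+1)}{q^4+q^3+q^2+q-1}.
\end{equation}
For odd $J\ge5$ let $q_J$ be the largest solution of
\begin{equation}\label{12}
\Bigl(\frac q{q-1}\Bigr)^{(J-3)/2}=1+\frac{q-1+\omega}{q-1+\zeta},
\end{equation}
where
\[
\zeta:=\frac{\dfrac{2q^3-1}{q^3-1}+\dfrac{q^6-1}{q^6+q}}
{1-\dfrac{q^6}{(q^3-1)(q^4-1)}-\dfrac{q^5+q+1}{q^6+q}},
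\qquad
\omega:=\frac{q^3}{q^3-1}\Bigl(1+\frac{\zeta}{q^4-1}\Bigr).
\]

\begin{theorem}\label{t11}
Let $J\ge4$.
\smallskip

(a) The critical bases of the $J$-letter alphabets fill an interval with endpoints $2$ and $\Gamma_J$. The value $2$ is not attained.
\smallskip

(b) We have
\[
\frac{J-1}{\log4}+\frac12<\Gamma_J\le\frac{J+2}{\log4}.
\]

(c) There is a number $J_0$ such that $\Gamma_J=q_J$ for all $J\ge J_0$, and this value is attained by exactly one alphabet, up to affine maps. In particular,
\[
\Gamma_J=\frac{J-1}{\log4}+\frac12+\Bigl(\mu+\frac{\log4}{12}\Bigr)\frac1J+O\Bigl(\frac1{J^2}\Bigr),
\]
where $\mu=7/4$ for even $J$ and $\mu=2$ for odd $J$.
\smallskip

(d) We have $\Gamma_4=q_4\approx2.9122$, the largest root of $q^3-2q^2-3q+1$. Up to affine maps, it is attained only by $\{0,2,3,2+q_4\}$.
\end{theorem}

The extremal alphabets are explicit. They consist of a core of four or five digits, with gaps growing geometrically on either side. We do not compute $J_0$, and the exact value of $\Gamma_J$ for $5\le J<J_0$ remains open. Some restriction on $J$ is necessary in (c), because $\Gamma_5>q_5$ (Remark \ref{r31}).

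Section \ref{s2} recalls the known results that we need and proves (a) and (b). The extremal alphabets are constructed in Section \ref{s3}. Section \ref{s4} solves a combinatorial problem which governs the middle of a large alphabet. We prove (c) in Section \ref{s5} and (d) in Section \ref{s6}.

\section{Estimates for arbitrary alphabets}\label{s2}

Put $Q_\cA:=1+(a_J-a_1)/\max_j(a_{j+1}-a_j)$. In the next theorem, (a) is due to Pedicini \cite{P}, (b) is from \cite{KLP} (see also \cite[Lemma 2.2]{BS}), and (c) is \cite[Theorem 1]{BS}.

\begin{theorem}\label{t21}\mbox{}

(a) For $1<q\le Q_\cA$, a sequence $(c_i)$ is univoque if and only if
\begin{align*}
&\sum_{i\ge1}(c_{k+i}-a_1)q^{-i}<a_{j+1}-a_j\quad\text{whenever }c_k=a_j<a_J,\\
&\sum_{i\ge1}(a_J-c_{k+i})q^{-i}<a_j-a_{j-1}\quad\text{whenever }c_k=a_j>a_1.
\end{align*}

(b) We have $1<G_\cA\le Q_\cA$, and $G_\cA$ is invariant under nonconstant affine maps.

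(c) For fixed $J$, $G_\cA$ is a continuous function of $(a_1,\ldots,a_J)$.
\end{theorem}

Throughout the paper we write
\[
n:=J-1,\qquad p:=q-1,\qquad \eps:=1/p,\qquad \kap:=1/q,\qquad \lam:=q/p.
\]
Except in Section \ref{s6}, once $q$ is given we normalize the alphabet so that its extreme digits are $\pm p$. The \emph{value} of a sequence is the weighted average
\[
\val{c_1c_2\cdots}:=p\sum_{i\ge1}c_iq^{-i}=c_1+\kap(c_2-c_1)+\kap^2(c_3-c_2)+\cdots,
\]
and for a finite word $v$ we put $[v]:=\val{v^\infty}$.

A \emph{gap} is an interval between consecutive digits. If its length is $1+\eps R$, we call $R$ its \emph{reach}. Thus $R>-p$, and $q\le Q_\cA$ means that all reaches are at most $p$. The \emph{window} of a digit $y$ is the possibly empty interval
\[
W(y):=(-R^-(y),R^+(y)),
\]
where $R^-(y)$ and $R^+(y)$ are the reaches of the gaps to the left and right of $y$, and $R^-(-p)=R^+(p)=\infty$. For $q\le Q_\cA$, Theorem \ref{t21}(a) says that \emph{a sequence is univoque if and only if each of its digits $y$ is followed by a tail with value in $W(y)$}.

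Let $y^-$, $y^+$ be the neighbours of $y$, with the fictitious outer neighbours $\pm(p+2)$ for $y=\pm p$. The value of a nontrivial univoque sequence beginning with $y$ lies in
\[
U(y):=(1-\kap)\,(y^-+1,\ y^+-1).
\]
These are the uniqueness regions of \cite[Remark 2.1]{BS}. For $q\le Q_\cA$ they are disjoint and ordered like the digits.

\begin{lemma}\label{l22}
If $G_\cA\ge q$, then all gaps have length at most $2$, and no nontrivial periodic sequence is univoque in base $q$. In particular, every digit $y\ne\pm p$ satisfies
\begin{equation}\label{21}
R^+(y)\le y\quad\text{or}\quad R^-(y)\le-y.
\end{equation}
\end{lemma}

\begin{proof}
We have $q\le Q_\cA$. A periodic univoque sequence satisfies finitely many strict inequalities, so it is also univoque in slightly smaller bases. Condition \eqref{21} says that $y^\infty$ is not univoque.
\end{proof}

Equality in \eqref{21} leads to the numbers
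\[
Y_i:=2p\lam^{i-n/2}-p,\qquad i\in\ZZ+n/2.
\]
We have $Y_{n/2}=p$ and $Y_{i+1}=\lam Y_i+1$, so that $(Y_i,Y_{i+1})$ has reach $Y_i$.

\begin{lemma}\label{l23}
Let $0\le X=Y_k\le p$. Assume that the digits outside $(-X,X)$ are $\pm Y_i$, $k\le i\le n/2$, and that the gaps in $[-X,X]$ have reach at most $X$. If there is a nontrivial univoque sequence, then there is one with all digits in $[-X,X]$ which does not end with $X^\infty$ or $(-X)^\infty$.
\end{lemma}

\begin{proof}
Since all reaches are at most $p$, only trivial univoque sequences end with $(\pm p)^\infty$. For $k\le i<n/2$ the sequences $(\pm Y_i)^\infty$ are not univoque, and $U(Y_{i+1})$ lies to the right of $(1-\kap)(Y_i+1)\ge Y_i$. The negative side is symmetric. Hence a digit in $[-X,X]$ is followed by a digit in $[-X,X]$, while any other digit is followed by itself or by a digit of smaller modulus.
\end{proof}

The next two lemmas establish parts (a) and (b) of Theorem \ref{t11}.

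\begin{lemma}\label{l24}
For $J\ge4$ the values of $G_\cA$ form an interval whose infimum is $2$ and is not attained.
\end{lemma}

\begin{proof}
They form an interval by Theorem \ref{t21}(c). Given $\cA$, take $q>2$ so close to $2$ that any two gaps have total length less than $2$. This is possible because there are at least three gaps, of total length $2p$. Then only $\pm p$ have nonempty windows. A nontrivial univoque sequence cannot end with $(\pm p)^\infty$, so it changes sign in both directions. As $q>2$, the value of each tail has the sign of its first digit. Hence both outer gaps have positive reach, and their total length exceeds $2$. This contradiction gives $G_\cA\ge q>2$.

Now let $\cA$ consist of $-1$, $0$, $1$ and $J-3$ digits in $(1-\eta,1)$. Then \eqref{21} fails at $y=0$ when $p(1-\eta)>1$. Thus $G_\cA\to2$ as $\eta\to0$.
\end{proof}

\begin{lemma}\label{l25}
For $J\ge4$ we have $n/\log4+1/2<\Gamma_J\le(J+2)/\log4$.
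\end{lemma}

\begin{proof}
For the lower bound define $q$ by $\lam^n=4$. Then
\[
q=(1-4^{-1/n})^{-1}>n/\log4+1/2>2.
\]
Take the digits $\pm Y_i$, $0\le i\le n/2$. If $n$ is even, then $Y_0=0$, and Lemma \ref{l23} gives $G_\cA\ge q$. If $n$ is odd, then $0<X:=Y_{1/2}=p(\sqrt\lam-1)<1/2$, so the middle gap has negative reach. A univoque sequence in the digits $\pm X$ therefore cannot change sign, and Lemma \ref{l23} applies again.

For the upper bound let $q=G_\cA$. The cells
\[
K(y):=(1-\kap)\Bigl[\frac{y^-+y}2,\frac{y+y^+}2\Bigr]\supset U(y)
\]
tile $[-p,p]$. Put $W_0(y):=W(y)\cap(-p,p)$. The length of $K(y)$ is $(1-\kap)\tau(y)$, where
\[
\tau(y)\le1+\tfrac\eps2|W_0(y)|\le2\quad\text{and}\quad\sum\tau(y)=2q.
\]
Draw an arrow from $y$ to $z$ if $K(z)\subset W_0(y)$. Then $z\ne\pm p$, and $x\mapsto(1-\kap)y+\kap x$ maps $K(z)$ into $K(y)$. A cycle would thus give a nontrivial periodic univoque sequence. Hence we can list the digits so that all arrows point backwards.

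Let $s_k$ be the sum of $\tau$ over the first $k$ digits of the list. If $y$ is the $k$th digit, then $W_0(y)$ is covered by cells of earlier digits and at most two other cells. Therefore $s_k-s_{k-1}\le1+\frac\kap2(s_{k-1}+4)$, that is,
\[
s_k+2q+4\le(1+\kap/2)(s_{k-1}+2q+4).
\]
It follows that $\frac J{2q}>\log\frac{4q+4}{2q+4}>\log2-\frac1q$.
\end{proof}

\section{The extremal alphabets}\label{s3}

In this section $q=q_J$. As $q\to\infty$, the left sides of \eqref{11} and \eqref{12} tend to $1$ and the right sides tend to $2$. For fixed $q$ the left sides tend to infinity with $J$. Hence $q_J\to\infty$.

For even $J$ put $N:=2q^3+q^2-q+1$ and take the core
\[
D=-A=\frac{3q^3+4q^2-1}N,\qquad B=-\frac{q^3-2q+1}N,\qquad C=\frac{q^3-1}N.
\]
By direct computation, its three gaps have the reaches
\begin{equation}\label{31}
P=\val{DB(AD)^\infty},\qquad -C,\qquad Q=[DA].
\end{equation}
Equation \eqref{11} says that $D=Y_{3/2}$. Its right side is at least $1$, whence $q\ge q_4$ and $-Q<-C<B<0$.

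For large odd $J$ we take the core $A<B<C<D<E$, with $A=-E$, whose four gaps have the reaches
\begin{equation}\label{32}
-[BBC],\qquad P=[EBBB],\qquad [BBC],\qquad Q=[EBBBDD].
\end{equation}
This linear system is solved as follows. With $\beta:=1+\eps B$ and $Z:=E-B$, the last three conditions read
\begin{gather*}
C-B=\beta+\frac{q^3Z}{q^4-1},\qquad D-C=\beta+\frac{C-B}{q^3-1},\\
E-D=\frac{(q^6-1)\beta+(q^5+q+1)Z}{q^6+q}.
\end{gather*}
They give $Z=\beta\zeta$ and $D-C=\beta\omega$. The first condition is $B-A=2-\beta\omega$, and then $A=-E$ gives $\beta=2q/(2p+\zeta+\omega)$. Since $p+E=\beta(p+\zeta)$, equation \eqref{12} says that $E=Y_2$. From $\zeta=3+6\kap+O(\kap^2)$ and $\omega=1+O(\kap^3)$ we obtain
\begin{equation}\label{33}
(B,C,D,E)=(-1-\eps,\ \eps,\ 1,\ 2+2\eps)+O(\eps^2).
\end{equation}

In both cases we complete the core to a $J$-letter alphabet $\cA_J$ by adding the digits $\pm Y_i$ as in Lemma \ref{l23}. We have $Y_{3/2}=\frac32+\frac54\eps+O(\eps^2)$ for even $J$, and $Y_2=2+2\eps+O(\eps^2)$ for odd $J$. With $\mu$ as in Theorem \ref{t11}, this yields, for fixed $i$,
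\begin{gather}
Y_i=i+\eps H_i+O(\eps^2),\qquad H_i:=(i^2-i+\mu)/2,\label{34}\\
n\log\lam=\log4-\mu\eps^2+O(\eps^3).\label{35}
\end{gather}
Since $1/\log\lam=p+\frac12-\frac\eps{12}+O(\eps^2)$, the numbers $q_J$ have the expansion stated in Theorem \ref{t11}(c).

\begin{lemma}\label{l31}
We have $G_{\cA_J}\ge q_J$ for all even $J\ge4$ and for all large odd $J$.
\end{lemma}

\begin{proof}
Otherwise Lemma \ref{l23} gives a univoque sequence in the core digits which does not end with a repetition of the first or last core digit.

\emph{Even $J$.} The regions $U(A)$, $U(B)$ consist of negative numbers, and $U(C)$, $U(D)$ have the left endpoints $C$ and $Q$. Since $W(C)=(C,Q)$, the digit $C$ can only be followed by $C$, and $C^\infty$ is not univoque. So $C$ does not occur, and tails of positive value begin with $D$.

Put $m:=\val{B(AD)^\infty}<0$. Since $W(B)=(-P,-C)$ does not contain $B$, each run of $B$'s is finite and is followed by $A$. The tail after this $A$ has value greater than $-m$. It therefore begins with $D$ and has value greater than $Q$. As $B>-Q=[AD]$, every tail beginning with $B$ has value greater than $m$. Hence tails beginning with $DB$ or $DD$ have value greater than $P$, and $AD$ is always followed by $A$.

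The tail after $DA$ has value greater than $Q$, so it begins with $D$. Thus $AD$ can only continue as $(AD)^\infty$, which is impossible because $[AD]\notin W(D)$. So $AD$ does not occur, and then neither do $B$ and $DA$. The sequence is $A^\infty$ or $D^\infty$, a contradiction.

\emph{Odd $J$.} For large $q$, sequences of core digits are ordered lexicographically by their values. Put $s:=[BBC]=B+(1+o(1))\kap^2$ and $e:=\val{EB^\infty}$. The right endpoint of $U(A)$ is $-e-\kap(s-B)$, while $P,Q=e+O(\kap^4)$. Hence $A$ follows neither $C$ nor $E$, and by \eqref{33} it follows neither $B$ nor $D$. After deleting an initial block, $A$ does not occur.

Tails after $B$ are greater than $(BBC)^\infty$, and tails after $C$ are smaller. This excludes $BBBB$ and $BBBC$. Tails after $D$ have value greater than $-s=D+(1+o(1))\kap$. So $D$ is followed by $D$ or $E$, and $DDD$ is excluded.

Suppose that $DE$ occurs. The tail after $D$ is smaller than $(EBBBDD)^\infty$, so by the above rules it begins with $EBBBDDE$. By induction it equals $(EBBBDD)^\infty$, which is absurd. Hence $D$ does not occur. Comparison with $(EBBB)^\infty$ excludes $BE$ in the same way. So eventually only $B$ and $C$ occur, and $BBB$ does not. But then no tail is smaller than $(BBC)^\infty$, although $C$ must occur.
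\end{proof}

\begin{remark}\label{r31}
Let $J=5$ and $q=29/8$, and take the digits $\pm Y_2$, $\pm Y_1$, $-Y_0$. The gap $(-Y_0,Y_1)$ has reach $0.7998\ldots$, while
\[
-\sup U(-Y_1)=\val{Y_1(-Y_0)^\infty}=0.8168\ldots.
\]
So $-Y_1$ follows neither $Y_1$ nor $-Y_0$, and in a sequence of these two digits $Y_1$ cannot follow $-Y_0$. As $(-Y_0)^\infty$ is not univoque, Lemma \ref{l23} gives $\Gamma_5\ge29/8$. On the other hand, \eqref{12} reads $\zeta=p^2+p(\omega-1)$, and for $q\ge29/8$ we have $\omega>1$ and $\zeta<6.89<p^2$. Hence $\Gamma_5>q_5$.
\end{remark}

\section{Acyclic sequences}\label{s4}

Let $V=\ZZ$ or $V=\ZZ+\frac12$. We call the elements of $V$ vertices and those of $V+\frac12$ gaps. A real sequence $r=(r_\gam)$ indexed by the gaps defines a directed graph on $V$:
\[
y\to z\iff -r_{y-1/2}<z<r_{y+1/2}.
\]
Put $e_\gam:=r_\gam-|\gam|+\frac12$.

\begin{definition}
The sequence $r$ is \emph{acyclic} if its graph has no cycles (in particular no loops), $\sum|e_\gam|<\infty$, and $e_\gam\le0$ for all but finitely many $\gam$. Its \emph{gain} is $g:=\sum e_\gam$.
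\end{definition}

\begin{lemma}\label{l41}
An acyclic sequence has gain at most $2$. If the gain is $2$, then $e_\gam=0$ outside three special gaps, and up to the reflection $\gam\mapsto-\gam$ one of the following holds:
\begin{align*}
&\mathrm{I}_a:&(r_{-1},r_0,r_1)&=(\tfrac32,\tfrac12-a,\tfrac12+a),&&a=1,2,3;\\
&\mathrm{II}_a:&(r_0,r_1,r_2)&=(\tfrac52,\tfrac12-a,\tfrac12+a),&&a=2,3,4;\\
&\mathrm{III}_a:&(r_{-1/2},r_{1/2},r_{3/2})&=(2,-a,a+1),&&a=1,2,3.
\end{align*}
\end{lemma}

\begin{proof}
Assume that $g\ge2$. Rounding each $r_\gam$ up to an element of $V$ preserves the graph, and increases the gain unless nothing changes. So we may assume that $r_\gam\in V$; then $e_\gam=0$ for large $|\gam|$. If $V=\ZZ$ we may also assume that $r_{1/2}\le0$, since there is no loop at $0$.

In this proof we rename the positive vertices $1,2,\ldots$ and their negatives $1',2',\ldots$. To a gap we attach the integer
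\[
t:=\#\{z\in V:0<z<r_\gam\}-\#\{z\in V:0<z\le-r_\gam\}.
\]
Let $t_{x-1}$ and $t_x$ be the integers attached to the inner and outer gap of the vertex $x\ge1$, and define $t'_{x-1}$, $t'_x$ likewise for $x'$. If $V\ne\ZZ$, then $t_0=t_0'$. For $x,y\ge1$ we have
\[
x\to y\iff-t_{x-1}<y\le t_x,\qquad x\to y'\iff-t_x<y\le t_{x-1},
\]
and symmetrically for $x'$.

A pair of distinct vertices of the same sign is \emph{missing} if no edge joins them. Let $M_+$ and $M_-$ count the positive and negative missing pairs, and put $M:=M_++M_-$. Let $K_+$ count the pairs $(x,j)$ of positive integers with $t_{x-1}\le-j$ and $t_x<j$. Define $K_-$ symmetrically and put $K:=K_++K_-$. Writing $t^\pm:=\max(\pm t,0)$, the vertex $x$ has $(t_x^+-t_{x-1}^-)^+$ positive successors. Counting the edges among $1,\ldots,X$ for large $X$, we get
\[
\sum_{x\ge1}(t_x-x+1)=t_0^--M_+-K_+.
\]
Adding the negative side and the central terms, we obtain
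\begin{equation}\label{41}
g=1+m-M-K-Z,\qquad m:=|t_0'|.
\end{equation}
Here $Z:=0$ if $V\ne\ZZ$, and $Z:=\#\{\gam:|\gam|>1,\ r_\gam\le0\}$ if $V=\ZZ$. (In the latter case the count gives $r_{-1/2}^+$ in place of $1+m$; as $g\ge2$, these are equal and $t_0'>0$.)

Call $j\in\{1,\ldots,m\}$ \emph{free} if no pair $(x,j)$ is counted in $K$, and let $F$ be the set of free numbers. Since $K\ge m-|F|$, we have
\begin{equation}\label{42}
M+Z\le|F|-1\le j-1,\qquad\text{where from now on }j:=\max F.
\end{equation}

Call a gap \emph{high} if $t\ge j$ and \emph{low} if $t\le-j$. The gap carrying $t_0'$ is high or low, and an outer neighbour of a low gap is high. Walk to the right from this gap, and stop at the first vertex $i$ which is entered through a high gap and whose next gap is not low. (If $V=\ZZ$, then $i=0$ is possible.) Walking to the left we find a vertex $k'$ in the same way. Then
\[
i\to j'\quad\text{and}\quad k'\to j.
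\]
The gaps crossed are alternately high and low. Hence the vertices $1\le x<i$ have no successors among $1,\ldots,j$, and similarly on the left. If $V\ne\ZZ$, then $i\equiv k\pmod2$.

We claim that
\begin{equation}\label{43}
M_+\ge j-1-k\quad\text{and}\quad M_-\ge j-1-i\qquad\text{if }i\ge1,\ j\ge2.
\end{equation}
Indeed, $j\not\to k'$, so $t_h<k$ for some $h\in\{j-1,j\}$. For $k\le x<h$, either $\{x,h\}$ is missing or $x\to h$. In the second case $x\ge2$, because the gap carrying $t_0$ is high or low and there is no loop at $1$. The absence of a loop at $x$ then gives $t_{x-1}\le-x$, so that $\{x-1,x\}$ is missing. The pairs thus found are distinct. The other inequality is symmetric.
\medskip

\emph{First step. The case $j\ge3$, $i\ge1$ is impossible.}
By \eqref{42}, not all pairs in $\{1,\ldots,j\}$ are missing, and likewise on the left. Hence $i,k\le j$. As there is no cycle $i\to k'\to i$, we have $t_i\le-k$ or $t'_k\le-i$. The two sides play the same role in this step, so let $t_i\le-k$. Then all pairs in $\{1,\ldots,i\}$ are missing, whence $i<j$. The pairs $\{x,i+1\}$ with $x\le\min(i,k)$ are missing as well. By \eqref{43},
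\[
M\ge\binom i2+\min(i,k)+j-1-i\ge j-1.
\]
If $V=\ZZ$, then $Z\ge1$, contradicting \eqref{42}. Otherwise $i\equiv k\pmod 2$, and the last inequality is strict unless $i=1$.

If $i=1$ and $k\ge3$, then $\{1',2'\}$ is a missing pair which has not been counted. If $i=k=1$, then $t_h\le0$ for some $h\in\{j-1,j\}$. For $h\ge3$ we have the additional missing pair $\{1,h\}$, and for $h=2$ the number $1$ is not free. Each case contradicts \eqref{42}.
\medskip

\emph{Second step. The case $j\ge2$, $i=0$ is impossible.}
Since $j'\not\to0$, the outer gap of $h'$ has $r_\gam\le0$ for some $h\in\{j-1,j\}$. So $Z\ge1$, and $M_-\ge h-1$ by the argument for \eqref{43}. Now \eqref{42} forces $Z=1$, $M=h-1$ and $1\in F$.

If $t_1'<0$, then $h=1$ although $\{1',2'\}$ is missing. Hence $t_1'\ge0$ and $1'\to2$. As $Z=1$, we have $t_1,t_2\ge0$ and $2\to0$. From $2\not\to1'$ we get $t_1=0$, and then $t_0=0$ because $1\in F$. This yields the cycle $0\to1'\to2\to0$.
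\medskip

\emph{Third step. If $t_0\le0$, then $j=1$.}
Otherwise $j=2$, $t_0\le-2$ and $t_1\ge2$ by the previous steps. If $V=\ZZ$, the absence of the cycle $2\to1'\to2$ gives $t_2\le-1$ or $t_1'\le-2$. In either case $Z\ge1$, and $\{1,2\}$ or $\{1',2'\}$ is missing. If $V\ne\ZZ$, the absence of $2\to2'\to2$ gives, say, $t_2\le-2$. Then $\{1,2\}$ and $\{2,3\}$ are missing. Both cases contradict \eqref{42}.
\medskip

In the last two steps we use the following observation and its mirror image.

$(*)$ \emph{Let $x_0\ge2$. If $1,\ldots,x_0-1$ have no positive successors and no missing pair contains a vertex $x\ge x_0$, then $t_{x_0-1}\ge0$ and $t_x=x-1$ for all $x\ge x_0$.}

Indeed, for $x\ge x_0$ we have $x\to1$, so $t_{x-1}\ge0$, and $t_x<x$ as there is no loop. Thus no edge between positive vertices points upwards, and $x\to x-1$.
\medskip

\emph{Fourth step. The case $t_0>0$.}
Here $V\ne\ZZ$ and $t_1,t_1'\le0$. As there is no cycle $1\to1'\to1$, we may assume that $t_1=-a<0$. Then $\{1,2\}$ is missing, so $F=\{1,2\}$ and $M=1$. By $(*)$, $t_x'=x-1$ for all $x\ge1$. The absence of $1\to2'\to1'\to1$ gives $a\ge2$, and so $t_2\ge2$.

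For $x\ge3$ we have $x\to1$, so $t_x\ge1$. Hence $x\to1'$ for all $x\ge3$. From $1'\not\to3$ we get $m=2$, so that $K=0$ and $g=2$ by \eqref{41}. Since $1'\to2$, the vertex $2$ has no positive successor. With $K=0$ this gives $t_2=a$, and $(*)$ applies with $x_0=3$. Finally $5'\to3$ forces $a\le4$. This is type $\mathrm{II}_a$.
\medskip

\emph{Fifth step. The case $t_0\le0$.}
Now $F=\{1\}$, $M=Z=0$, $K=m-1$ and $g=2$. If $V=\ZZ$, then $(*)$ gives $t_x'=x-1$ for all $x\ge1$; moreover $1'\to0$, whence $0\not\to1'$. So for either $V$ we have $t_0=-a<0$, and $t_1\ge1$ because $1$ is free.

We show that $1$ has no positive successor. Suppose that $1\to2$. Then $t_2\le0$, so $3\to2$, $t_2\ge-1$ and $2\to2'$. If $V=\ZZ$, the path $2'\to1'\to1$ closes a cycle. If $V\ne\ZZ$, then either $1'\to2'$, and $2'\to2$ by symmetry, or $2'\to1'$, and $2'\to1$ because $t_1',t_2'\ge1$. We get a cycle again.

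Hence $2\to1$, $t_2=1$, and $x\to2$ for all $x\ge3$. Thus $t_x\ge1$ for all $x\ge1$, so $x\to1$ for all $x\ge2$. This proves the assertion. It follows that $t_1\le a$, and $(*)$ applies with $x_0=2$.

If $V=\ZZ$, then $2\to1'$ gives $m=1$, so $K=0$ and $t_1=a$. If $V\ne\ZZ$, then $m=a$ and the same conclusions as above hold on the left. The absence of $2\to2'\to2$ gives, say, $t_1'=1$, and then $K=m-1$ gives $t_1=a$. In both cases $4'\to2$ forces $a\le3$. These are the types $\mathrm{III}_a$ and $\mathrm I_a$.
\end{proof}

\section{Univoque sequences for large alphabets}\label{s5}

We first show that an alphabet with a large critical base has nearly geometric gaps.

\begin{lemma}\label{l51}
Let $q$ be large, $\lam^n\le4$ and $G_\cA\ge q$. For each gap let $R$ be its reach and $b$ its distance from the origin. Then $\sum|R-b|=O(1)$, and $R>b$ only if $b=O(1)$. The implied constants are absolute.
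\end{lemma}

\begin{proof}
Put $w:=1/(1+\eps b)\in[\frac12,1]$ and $\Phi(y):=\operatorname{sgn}(y)\log(1+\eps|y|)$. Across a gap not containing $0$ in its interior, $\Phi$ increases by
\begin{equation}\label{51}
\log\lam+\log\Bigl(1+\frac{w(R-b)}{pq}\Bigr).
\end{equation}
Across any gap it increases by at most $\eps(1+\eps R)$. The total increase is $\log4\ge n\log\lam$, and $|R|\le p$. Hence
\begin{equation}\label{52}
\sum w(R-b)\ge-O(1).
\end{equation}
Write $R=R^0+R^1$, where $R^0$ is the point of $[-\frac53b,\frac53b]$ nearest to $R$.
\medskip

\emph{First step. The terms $R^0$.}
Call a gap \emph{long} if $R>b$, and let $N$ be the number of long gaps. If a long gap has $b>2$, then by \eqref{21} its inner neighbour has reach at most $-b$; we call this neighbour its \emph{partner}. Put $d:=0$ for long gaps, $d:=\frac43b$ for partners, and $d:=b-R^0\ge0$ for all other gaps. Let $\Lambda:=\sum wd$. We have $R^0-b\le\frac23b$ for long gaps and $R^0-b\le-2b$ for partners, and a partner has a larger weight than its long gap. Therefore
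\begin{equation}\label{53}
\sum w(R^0-b)\le-\Lambda+O(N).
\end{equation}
Long gaps have length greater than $1$, so counting their partners gives $N=O(1+\sqrt\Lambda)$.
\medskip

\emph{Second step. The terms $R^1$.}
For a digit $y\ne\pm p$ let $h(y)$ be the sum of $wR^1$ over the two adjacent gaps. The outermost gaps have $R^1=0$, so
\[
\sum wR^1=T^+-T^-,\qquad T^\pm:=\tfrac12\sum_y h(y)^\pm.
\]
We claim that
\begin{equation}\label{54}
T^+\le0.96\,\Lambda+O(N).
\end{equation}
Fix a large constant $L$. If $h(y)>0$, then $y$ is an endpoint of a long gap. The two adjacent weights differ by at most $2\eps$, and the two values of $b$ are within $2$ of $|y|$. Hence
\[
h(y)\le\bigl|W(y)\cap\{z:|z|>\tfrac53|y|+L\}\bigr|+O(L).
\]
We charge the length of the positive part $I$ of this set to gaps, and treat the negative part symmetrically.

Consider the digits $z$ with $z-2,z\in I$. The gaps to their right cover $I$, apart from a length of at most $4$. We have $[zy]=z-\theta$ and $[yz]=y+\theta$ with $0<\theta<2$. Since $(yz)^\infty$ is not univoque,
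\[
R^+(z)<y+2\quad\text{or}\quad R^-(z)<-y.
\]
We charge the length of the gap to the right of $z$ to that gap in the first case, and to the gap to the left of $z$ otherwise.

Suppose that $y<y'$ both use the digit $z$. They are not neighbours, for otherwise $R^\pm(y')>z>|y'|$, contrary to \eqref{21}. As $R^+(y)>z$ and $R^-(y')>-z$, we get $y'-y>2$. Consequently a gap receives at most $\nu/2+O(1)$ charges of each kind, where
\[
\nu:=\min(\tfrac35b-R,\tfrac65b)^+.
\]
It receives none unless $b\ge L-2$ and $R<\frac35b+2$, and then $d\ge b/3$. Half of its total charge is at most $\frac14(3+\eps R)\nu+O(1)$, with a constant independent of $L$. So \eqref{54} follows for large $L$ once we check that
\[
\tfrac14(3+\eps R)\nu\le0.95\,wd.
\]
For a partner, the left side is at most $0.3(3-\eps b)b\le1.2wb=0.9wd$. For other gaps it suffices, by monotonicity, to take $R=ub$ with $|u|\le\frac35$. Then $(3+\eps bu)(1+\eps b)\le2(3+u)$, and we need $(3+u)(0.6-u)\le1.9(1-u)$. This is the true inequality $u^2+0.5u+0.1\ge0$.
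\medskip

\emph{Third step.}
By \eqref{52}--\eqref{54} we have $0.04\Lambda+T^-=O(1+\sqrt\Lambda)$. So $\Lambda$, $N$ and $T^\pm$ are bounded. Each $wR^1$ is an alternating sum of values of $h$, whence $R^1=O(1)$. Since $\Lambda$ is bounded, the long gaps, their partners and the gaps with $R^1<0$ all have $b\le b_0$ for some constant $b_0$. The gaps with $b\le b_0$ have bounded reach, hence length $1+O(\eps)$, so their number is bounded. All other gaps have $|R-b|=d$.
\end{proof}

For the rest of this section let $J\to\infty$ through numbers of one parity, let $q=q_J$, and let $\cA$ be a $J$-letter alphabet with $G_\cA\ge q$. We show that $\cA=\pm\cA_J$ along a subsequence. As the sequence is arbitrary, $\pm\cA_J$ are then the only such alphabets for large $J$. Lemma \ref{l31} and continuity give $G_{\cA_J}=q_J$, and Theorem \ref{t11}(c) follows.

Let $V:=\ZZ+n/2$. Denote the digits in increasing order by $y_i$, $i\in V$, $|i|\le n/2$, and let $R_\gam$ be the reach of $(y_{\gam-1/2},y_{\gam+1/2})$. If $y_i>0$ and $R\le b$ for all gaps to the right of $y_i$, then $y_{k+1}\le\lam y_k+1$ for $k\ge i$, so that
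\begin{equation}\label{55}
y_i\ge Y_i,\quad\text{with equality only if $y_k=Y_k$ for all $k\ge i$.}
\end{equation}
The same holds on the negative side.

\begin{lemma}\label{l52}
After passing to a subsequence and reflecting if necessary, $R_\gam\to r_\gam$ for every $\gam$, where $r$ is of type $\mathrm I_1$ or $\mathrm{III}_1$. All gaps except the three special ones satisfy $R\le b$. For fixed $i>0$ we have $y_{\pm i}=\pm Y_i+o(\eps)$, except possibly for digits lying between two special gaps.
\end{lemma}

\begin{proof}
Lemma \ref{l51} applies by \eqref{35}. With \eqref{51} it gives $\Phi(y_i)=i\log\lam+O(\eps^2)$, so $y_i=i+O(\eps)$ for fixed $i$. Each $R_\gam$ is bounded, and we may assume that $R_\gam\to r_\gam$. A cycle in the graph of $r$ would give a periodic univoque sequence for large $J$. Together with Lemma \ref{l51}, this shows that $r$ is acyclic.

For large fixed $i$, \eqref{55} gives
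\begin{equation}\label{56}
2i+\eps\sum_{|\gam|<i}R_\gam=y_i-y_{-i}\ge2Y_i.
\end{equation}
Since $2H_i=2+\sum_{|\gam|<i}(|\gam|-\frac12)$, it follows from \eqref{34} that the gain is at least $2$. So $r$ is one of the sequences of Lemma \ref{l41}, and $y_{\pm i}=\pm Y_i+o(\eps)$ for large fixed $i$. Hence, for all fixed $i$,
\[
y_i=i+\eps\eta_i+o(\eps),\qquad\eta_{i+1}-\eta_i=r_{i+1/2},
\]
and $\eta_{\pm i}=\pm H_i$ for $i>0$, except between two special gaps.

By \eqref{21} and Lemma \ref{l51}, every nonspecial gap has $R\le b$. Putting $\rho_\gam:=(R_\gam-r_\gam)/\eps$, we get $\rho_\gam\le H_{|\gam|-1/2}+o(1)$ for these gaps. Moreover, \eqref{56} holds for $i=5/2$ or $i=3$, according to parity, and it is an equality for $\cA_J$. Using \eqref{31} and \eqref{32} we obtain
\begin{equation}\label{57}
S:=\sum_{|\gam|\le5/2}\rho_\gam\ge
\begin{cases}\frac14+o(1)&\text{for even }J,\\ 2+o(1)&\text{for odd }J.\end{cases}
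\end{equation}

Consider a cyclic list of vertices all of whose steps are edges, except one step from $x$ to an endpoint $z$ of $(-r_{x-1/2},r_{x+1/2})$. Let $\tilde z$ be the vertex after $z$. In the corresponding periodic sequence the tail after $y_x$ has value $z+\eps(\eta_z+\tilde z-z)+o(\eps)$. This sequence is not univoque, so up to $o(1)$ we have
\begin{align*}
\rho_{x+1/2}&\le\eta_z+\tilde z-z&&\text{if }z=r_{x+1/2},\\
\rho_{x-1/2}&\le-(\eta_z+\tilde z-z)&&\text{if }z=-r_{x-1/2}.
\end{align*}
If there are two such steps, one of the two inequalities holds. This gives the following bounds, up to $o(1)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|l|}
\hline
\text{type}&\text{cyclic lists}&\text{bounds}\\ \hline
\mathrm I_2,\mathrm I_3&(-\frac32,\frac32)&\rho_{-1}\le-\frac74\\
\mathrm I_2&(\frac12,\frac32),\ (\frac12,\frac52)&\rho_0\le-\frac14,\ \rho_1\le\frac34\\
\mathrm I_2&(\frac32,-\frac52)&\rho_1\le-\frac54\text{ or }\rho_{-2}\le-\frac{11}4\\
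\mathrm I_3&(\frac12,\frac52,\frac32),\ (\frac12,\frac72,-\frac32)&\rho_0\le-\frac74,\ \rho_1\le\frac14\\ \hline
\mathrm{II}_a&(-\frac12,\frac52,-\frac32)&\rho_0\le-\frac54\\
\mathrm{II}_2&(\frac32),\ (\frac32,\frac52,-\frac32,-\frac12)&\rho_1\le-\frac14,\ \rho_2\le-\frac54\\
\mathrm{II}_3&(\frac32,\frac52),\ (\frac32,\frac72,-\frac32,-\frac12)&\rho_1\le-\frac74,\ \rho_2\le\frac14\\
\mathrm{II}_4&(\frac32,\frac72,\frac52),\ (\frac32,\frac92,-\frac32,-\frac12)&\rho_1\le-\frac{17}4,\ \rho_2\le\frac{11}4\\ \hline
\mathrm{III}_2,\mathrm{III}_3&(-1,2,-2)&\rho_{-1/2}\le-2\\
\mathrm{III}_2&(1,2),\ (1,3,-1)&\rho_{1/2}\le-1,\ \rho_{3/2}\le0\\
\mathrm{III}_2&(2,-3)&\rho_{3/2}\le-1\text{ or }\rho_{-5/2}\le-3\\
\mathrm{III}_3&(1,3,2),\ (1,4,-2,-1)&\rho_{1/2}\le-3,\ \rho_{3/2}\le1\\ \hline
\end{array}
\]
For the nonspecial gaps we use $H_{1/2}=\frac34$, $H_{3/2}=\frac54$, $H_1=1$ and $H_2=2$. We find $S\le-\frac34+o(1)$ for $\mathrm I_2$, $\mathrm I_3$ and all $\mathrm{II}_a$, and $S\le1+o(1)$ for $\mathrm{III}_2$ and $\mathrm{III}_3$. By \eqref{57} these types do not occur.
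\end{proof}

We now denote the four or five middle digits of $\cA$ by $A,B,\ldots$, and mark the quantities belonging to $\cA_J$ with a star. Let $\Delta$ be the largest distance between corresponding core digits of $\cA$ and $\cA_J$. By \eqref{55}, the core of $\cA$ extends beyond that of $\cA_J$ by some $\alpha\ge0$ on the left and $\alpha'\ge0$ on the right. Both are $o(\eps)$. Summing over the gaps of the core, we have
\begin{equation}\label{58}
\sum(R-R^*)=p(\alpha+\alpha'),\qquad\Delta\le\alpha+\eps\sum|R-R^*|.
\end{equation}
By \eqref{55}, it remains to prove that $\Delta=0$.

\begin{lemma}\label{l53}
In the case $\mathrm I_1$ we have $\Delta=0$ for large $J$.
\end{lemma}

\begin{proof}
Let the three reaches be $P,-t,Q$. By \eqref{21} at $C$, we have $\tau:=t-C\ge0$. Since $(AD)^\infty$ is not univoque and the type is symmetric, we may assume that $Q=-[AD]-\delta$ with $\delta\ge0$. Put $P_0:=\val{DB(AD)^\infty}$. We claim that $P\le P_0+\delta/2$.

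Assume the contrary, and consider the periodic sequences $((AD)^kB)^\infty$. (They are analogues of the admissible sequences $(1^k0)^\infty$ of \cite{KLP}.) Their values are $[AD]+x_k$ with $x_k=(1+o(1))\kap^{2k}$, uniformly in $k\ge1$. The tail after $B$ has value in $W(B)$, because $[AD]=A+3\eps+o(\eps)$ and $-P_0=A+2\eps+o(\eps)$. The largest value after $A$ is $P_0+\kap^2x_k$. The smallest value after $D$ is $[AD]+q^2x_k$ if $k\ge2$, and is close to $B$ if $k=1$.

If $\delta=0$, the sequence is therefore univoque for large $k$. If $\delta>0$, take the least $k$ with $\kap^2x_k\le\delta/2$. Then $k=1$ or $q^2x_k=(1+o(1))x_{k-1}>\delta$, and the sequence is again univoque. This contradicts Lemma \ref{l22}.

Thus $P=P_0+\delta/2-\delta'$ with $\delta'\ge0$. By \eqref{31}, the three differences $R-R^*$ are $\delta/2-\delta'$, $-\tau$ and $-\delta$, each up to an error of at most $\Delta$. The identity in \eqref{58} gives
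\[
p(\alpha+\alpha')+\delta/2+\delta'+\tau\le3\Delta.
\]
The inequality in \eqref{58} then gives $\Delta=O(\eps\Delta)$.
\end{proof}

The next lemma finishes the proof of Theorem \ref{t11}(c).

\begin{lemma}\label{l54}
In the case $\mathrm{III}_1$ we have $\Delta=0$ for large $J$.
\end{lemma}

\begin{proof}
Let the four reaches be $-s,P,t,Q$. Then $s,t\to-1$ and $P,Q\to2$, and
\[
W(B)=(s,P),\qquad W(C)=(-P,t),\qquad W(D)=(-t,Q),
\]
while $W(E)$ tends to $(-2,2)$. Put $e:=\val{EB^\infty}$ and
\[
\sigma:=s-B\ge0,\qquad\tau:=t-B,\qquad\varphi:=P-e,\qquad\psi:=Q-e.
\]
By \eqref{32}, $\sigma^*\sim\kap^2$, $\varphi^*\sim3\kap^4$ and $\psi^*\sim2\kap^4$. The relation $B-A=1-\eps s$ can be written as $B=(1-\kap)(A+1)-\kap\sigma$. Hence $e-e^*\le\alpha'-\kap^2(\sigma-\sigma^*)$, and \eqref{58} yields
\begin{equation}\label{59}
\varphi+\psi+\tau-\sigma\ge(3+o(1))\kap^4+2\kap^2\sigma+(p-2)(\alpha+\alpha').
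\end{equation}
All estimates below are uniform in $k$.
\medskip

\emph{First step. The size of $\sigma$ and $\tau$.}
Since $(B^kE)^\infty$ and $(B^kDE)^\infty$ are not univoque, for $k\ge1$ we have
\begin{equation}\label{510}
\sigma<\tfrac32\kap^{k-1}\ \Longrightarrow\
\begin{cases}
P\le[EB^k]=e+(3+o(1))\kap^{k+1},\\
Q\le[EB^kD]=e+(2+o(1))\kap^{k+1}.
\end{cases}
\end{equation}
Put $u_k:=[B^kC]-B=(C-B)/(1+q+\cdots+q^k)\sim\kap^k$. Since $(B^kC)^\infty$ is not univoque, $\sigma<qu_k$ implies $\tau\le u_k$.

If $\sigma=0$, then $\varphi,\psi,\tau\le0$, contradicting \eqref{59}. So there is a largest $k\ge1$ with $\sigma<qu_k$, and
\[
\tau\le u_k,\qquad\sigma\ge qu_{k+1}=u_k-O(\kap^{2k+1}).
\]
By \eqref{59} and \eqref{510}, $\sigma\le\tau+O(\kap^{k+1})$. Hence $\sigma\sim\tau\sim\kap^k$, and \eqref{510} applies with $k+1$ in place of $k$. Thus $\varphi,\psi\le O(\kap^{k+2})$, and \eqref{59} forces $k\le2$.

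Suppose that $k=1$. Then \eqref{59} gives $\sigma-\tau\le O(\kap^3)$ and $\alpha+\alpha'=O(\kap^4)$. We have $s=-1+o(\eps)$ and $Q\le2-\eps+o(\eps)$. By \eqref{21} at $D$,
\[
\tau\le-B-D=\alpha-\alpha'+\eps(s+Q)\le\kap+o(\kap^2).
\]
But $C-B=1+2\eps+o(\eps)$, so $\sigma\ge qu_2=\kap+\kap^2+o(\kap^2)$. This is a contradiction.

Hence $k=2$. Now \eqref{59} and \eqref{510} give $\alpha+\alpha'=O(\kap^5)$, $\psi\sim2\kap^4$, and
\[
\delta_1:=[EBBB]-P\ge0.
\]
Furthermore,
\begin{align*}
[DEBBBD]&=(1-\kap)D+\kap Q+O(\kap^5)=(1-\kap)(E-1)+O(\kap^5),\\
-t&=-B-\tau=(1-\kap)(E-1)-(1+o(1))\kap^2.
\end{align*}
So $(BBBDDE)^\infty$ satisfies all the window conditions except possibly $[EBBBDD]<Q$. Therefore
\[
\delta_2:=[EBBBDD]-Q\ge0.
\]

\emph{Second step. Comparison of $s$ and $t$.}
Put $f:=[BBC]$, $\delta:=f-s\le O(\kap^5)$ and $\delta':=f-t\ge0$. We claim that
\begin{equation}\label{511}
\delta'\ge(1+\kap/2)\delta.
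\end{equation}
Assume the contrary, so that $\delta>0$. For $k\ge1$ consider the words $v_k:=B(BBC)^k$ and $v_k':=BBBDE\,v_k$, and put
\begin{align*}
g_k&:=f-[v_k]=u_2-(1+o(1))\kap^3,\\
g_k'&:=f-[v_k']=u_2-(2+o(1))\kap^3.
\end{align*}
In $v_k^\infty$ the smallest value after $B$ is $f-\kap^{3k}g_k$, and the largest value after $C$ is $f-\kap^{3k-3}g_k$. So this sequence is univoque if
\[
\kap^{3k}g_k<\delta\quad\text{and}\quad\kap^{3k-3}g_k>\delta'.
\]
The same holds for $v_k'$ with $g_k'$. Indeed, its tail $BBD\cdots$ has value $B+(2+o(1))\kap^2>s$, and its tail after $D$ has value $e+(1+o(1))\kap^4<Q$.

Take the least $k$ with $\kap^{3k}g_k<\delta$. Then $\kap^{3k-3}g_k\le\delta'<(1+\kap/2)\delta$, which implies $k\ge2$. Since $g_{k-1}'/g_k=1-\kap+o(\kap)$, we get $\kap^{3k-3}g_{k-1}'<\delta$. By the minimality of $k$, we also have $\kap^{3k-6}g_{k-1}'\ge(1+o(1))q^3\delta>\delta'$. Hence $(v_{k-1}')^\infty$ is univoque. This contradiction proves \eqref{511}.
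\medskip

\emph{Third step.}
By \eqref{511} and $\delta'\ge0$ we have $|\delta|+\delta'\le5q(\delta'-\delta)$. The numbers $[EBBB]$ and $[EBBBDD]$ exceed $P^*$ and $Q^*$ by at most $\alpha'+\kap\Delta$. So the identity in \eqref{58} gives
\[
(p-2)(\alpha+\alpha')+(\delta'-\delta)+\delta_1+\delta_2\le2\kap\Delta.
\]
Thus $\alpha=O(\eps\Delta)$, and by \eqref{32} all four differences $R-R^*$ are $O(\Delta)$. The inequality in \eqref{58} now gives $\Delta=O(\eps\Delta)$.
\end{proof}

\section{Four-letter alphabets}\label{s6}

Let $q=q_4=2.912229\ldots$; for $J=4$, equation \eqref{11} reduces to $q^3-2q^2-3q+1=0$. In view of Lemma \ref{l31} and Theorem \ref{t21}(c), part (d) of Theorem \ref{t11} follows from our last lemma.

\begin{lemma}\label{l61}
A four-letter alphabet with $G_\cA\ge q$ is an affine image of $\{0,2,3,2+q\}$.
\end{lemma}

\begin{proof}
Here we normalize the digits $A,B,C,D$ to be $0$, $a$, $a+b$ and $a+b+c=p$, with $c\le a$, and the value of a tail is $x=\sum c_iq^{-i}$. By Theorem \ref{t21} we have $a,b,c\le1$, and the conditions on the tails after $A,B,C,D$ are
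\[
x<a,\qquad1-a<x<b,\qquad1-b<x<c,\qquad x>1-c,
\]
respectively. By Lemma \ref{l22}, no nontrivial periodic sequence satisfies them. The table lists the values after the successive letters of some periods, with coefficients rounded to four decimals. The rounding affects none of the strict inequalities used below.
\[
\begin{array}{|l|l|}
\hline
BC&.5230a+.3893b,\quad .5230a+.1337b\\
AC&.3893(a+b),\quad .1337(a+b)\\
ABC&.4808a+.1229b,\quad .4001a+.3579b,\quad .1651a+.0422b\\
ACBC&.5089a+.3893b,\quad .4819a+.1337b,\\
&.4034a+.3893b,\quad .1747a+.1337b\\ \hline
AB&.3893a,\quad .1337a\\
ADB&.6843+.1229a,\quad .0807+.3579a,\quad .2350+.0422a\\
ADBB&.6659+.1606a,\quad .0270+.4678a,\\
&.0785+.3623a,\quad .2286+.0552a\\ \hline
\end{array}
\]

\emph{First case: $a\le1/\lam=.6566\ldots$.}
Since $p-2a\le b\le1$, the period $BC$ satisfies all conditions except possibly $x<c$ after $C$. This one must fail, whence $1.523a+1.1337b\ge1.912$ and $b>.8$. The table now gives a univoque sequence in each of three ranges:
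\begin{itemize}
\item if $b\ge.9$, then $a>.511$, and we take $(ABC)^\infty$;
\item if $.81\le b\le.9$, then $a>.585$ and $a+b>1.46$, and we take $(AC)^\infty$;
\item if $.8<b\le.81$, then $a>.652$, and we take $(ACBC)^\infty$.
\end{itemize}
So this case does not occur.

\emph{Second case: $a>1/\lam$.}
The sequences $B^\infty$ and $(AD)^\infty$ give $b\le a/p$ and $c\le q/(q+1)$, so $a+b>1.167$. If $a\ge.883$, then $(AB)^\infty$ is univoque. If $.781\le a\le.883$, then $(ADB)^\infty$ is univoque when $b\le.42$, and $(ADBB)^\infty$ is univoque when $.42\le b\le a/p$. Hence $a<.781$.

It follows that $c\ge p-\lam a>1/\lam$, and the sequence $C^\infty$ gives $b\le c/p$. Write $c=q/(q+1)-\delta$ with $\delta\ge0$. Using the equation of $q$ we obtain
\[
a\ge p-\lam c=a^*+\lam\delta,\qquad a^*:=\frac{2q}{q^2-1}=.7785\ldots.
\]
If $a=a^*$, then $\delta=0$ and $a:b:c=2:1:(q-1)$, as required.

Suppose that $a>a^*$, and put $l:=1/(q+1)$, so that $1-c=l+\delta$ and $\delta<.002$. The value of $((AD)^kB)^\infty$ is $l+x_k$, where $.09<q^{2k}x_k<.11$. The conditions after $B$ hold. The largest value after $A$ is $p/q+(a+l+x_k)/q^2$. As $pq+l=2q$, it is less than $a$ if and only if
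\[
x_k<(q^2-1)(a-a^*).
\]
Take the least such $k\ge1$. The smallest value after $D$ is $l+q^2x_k$. If $k=1$, then $q^2x_k>.09>\delta$. If $k\ge2$, then
\[
q^2x_k>\tfrac9{11}x_{k-1}\ge\tfrac9{11}(q^2-1)(a-a^*)>\delta.
\]
So the sequence is univoque, a contradiction.
\end{proof}

\end{document}
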